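\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{coro}[lemma]{Corollary}
\newtheorem{theo}[lemma]{Theorem}
{\theorembodyfont{\rmfamily}\newtheorem{definition}[lemma]{Definition}}
\newcommand{\qed}{\hspace*{\fill}\rule{7pt}{7pt}}
\newcommand{\td}{\operatorname{td}}

\title{Dicritical Digraphs Have Almost Logarithmic Circumference}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A digraph is $k$-dicritical if it is minimal among the digraphs whose vertices
cannot be split into $k-1$ acyclic sets. We prove that for $k\ge3$ the underlying
graph of every $k$-dicritical digraph on $n$ vertices has a cycle of length at
least $(1-o(1))\log n/\log\log n$. The previous bound, due to Picasarri-Arrieta
and Rambaud, was of order $(\log n)^{1/6}$. We also construct, for all
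$n\ge k\ge3$, a $k$-dicritical digraph on $n$ vertices whose underlying graph has
no path longer than $O(k+\log n/\log\log n)$. This settles the digraph version of
Dirac's problem on the circumference of critical graphs, and shows that the answer
is not the logarithmic one known for graphs.
\end{abstract}

\section{Introduction}\label{intro}

Digraphs in this paper are finite and have no loops or parallel arcs. Two opposite
arcs are allowed; they form a {\em digon}, which counts as a directed cycle.
Logarithms are to base two, and $[m]$ stands for $\{1,\ldots,m\}$.
A {\em $q$-dicoloring} of a digraph colors its vertices with $q$ colors so that no
directed cycle is monochromatic. A digraph is {\em $k$-dicritical} if it has no
$(k-1)$-dicoloring while each of its proper subdigraphs has one.
These notions are due to Neumann-Lara~\cite{NL}. They extend the usual ones, since
replacing every edge of a $k$-critical graph by a digon produces a $k$-dicritical
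digraph. The $2$-dicritical digraphs are the directed cycles, so we will assume
that $k\ge3$.

The question of how long a cycle a large critical graph must contain goes back to
Dirac~\cite{D} and to Kelly and Kelly~\cite{KK}. Write $L_k(n)$ for the least
circumference of a $k$-critical graph on $n$ vertices, where $k\ge4$ is fixed.
Kelly and Kelly showed that $L_k(n)$ tends to infinity, Gallai~\cite{G} found
examples of logarithmic circumference, and Alon, Krivelevich and
Seymour~\cite{AKS} proved a lower bound of order $\sqrt{\log n}$.
Shapira and Thomas~\cite{ST} closed the gap by showing that
\begin{equation}\label{undirected}
L_k(n)=\Theta(\log n).
\end{equation}

The corresponding problem for digraphs was taken up by Picasarri-Arrieta and
Rambaud~\cite{PR}. They showed that for every $k\ge3$ there are arbitrarily large
$k$-dicritical digraphs with no directed path on $3k+1$ vertices. One must therefore
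allow arcs to be traversed in either direction. An {\em oriented} path or cycle of
a digraph is a path or cycle of its underlying simple graph, and by the
{\em circumference} of a digraph we mean the length of a longest oriented cycle.
For $n\ge k\ge3$ let $\vec L_k(n)$ be the least circumference of a $k$-dicritical
digraph on $n$ vertices. Picasarri-Arrieta and Rambaud proved that $\vec L_k(n)$
tends to infinity. For fixed $k$ their argument yields an oriented path of length
$\Omega((\log n)^{1/3})$, and from it the bound
\begin{equation}\label{PRbound}
\vec L_k(n)=\Omega\bigl((\log n)^{1/6}\bigr).
\end{equation}
In the other direction, (\ref{undirected}) implies for every fixed $k\ge4$ that
\begin{equation}\label{gallai}
\vec L_k(n)\le L_k(n)=O(\log n).
\end{equation}
To our knowledge these are the best bounds available, and they leave the rate of
growth of $\vec L_k(n)$ open.

We determine this rate, and it turns out that neither (\ref{PRbound}) nor
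(\ref{gallai}) is tight. For $n\ge3$ put
$$
\lambda(n):=\frac{\log n}{\log(2\log n)}\;.
$$
The function $\lambda$ is increasing and is asymptotic to $\log n/\log\log n$.
Our results also cover the treedepth of the underlying graph, whose definition is
recalled in Section~\ref{overview}.

\begin{theo}\label{lower}
Let $n\ge k\ge3$. The treedepth and the circumference of every $k$-dicritical
digraph on $n$ vertices are both at least $\max\{k,\lambda(n)\}$.
\end{theo}

The larger part of the paper is devoted to a matching construction.

\begin{theo}\label{upper}
For every $\varepsilon>0$ there is a constant $c$ with the following property.
Let $n\ge k\ge3$ and $h=k+(1+\varepsilon)\lambda(n)+c$. Then some $k$-dicritical
digraph on $n$ vertices has treedepth at most $h$ and has no oriented path on more
than $45h$ vertices.
\end{theo}

Together the two theorems give the order of magnitude of $\vec L_k(n)$ in both
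parameters.

\begin{coro}\label{main}
For all $n\ge k\ge3$ we have
$$
\vec L_k(n)=\Theta\left(k+\frac{\log n}{\log\log n}\right),
$$
with absolute implied constants. The same is true with ``longest oriented path''
in place of ``circumference''. For fixed $k\ge3$, the least treedepth of a
$k$-dicritical digraph on $n$ vertices is $(1+o(1))\log n/\log\log n$.
\end{coro}

\noindent
Thus for treedepth we know the leading constant. For circumference we only know
that, for fixed $k$, the ratio $\vec L_k(n)/\lambda(n)$ lies between $1$ and
$45+o(1)$, and we do not know whether it converges.

It is natural to ask what makes digraphs behave differently from graphs here.
Digons and other short cycles are not the reason.

\begin{theo}\label{girth}
For all $k,g\ge3$ there are a constant $c$ and infinitely many $k$-dicritical
digraphs $D$ such that $D$ has no digon, no oriented cycle shorter than $g$, and no
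oriented cycle longer than $c\lambda(|V(D)|)$.
\end{theo}

On the other hand, long directed paths are needed. Without them the logarithmic
bound of~\cite{ST} carries over.

\begin{theo}\label{shortpaths}
Let $k\ge3$, and let $D$ be a $k$-dicritical digraph on $n$ vertices with no directed
path on more than $p$ vertices. Then $D$ has circumference at least
$\log n/\log((k-1)p)$.
\end{theo}

There is an algorithmic counterpart to our results. Harutyunyan, Lampis and
Melissinos~\cite{HLM} test dicolorability by a dynamic program that stores a coloring
and a linear order of each bag of a tree-decomposition, and they prove a conditional
lower bound of the same factorial type in terms of treedepth. The idea of storing
information in the relative order of a few vertices appears there and in the work of
Bonamy et al.~\cite{Bon} on directed feedback vertex sets. We use it in both
directions.

The paper is arranged as follows. Section~\ref{overview} contains the counting lemma
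behind the lower bounds and an outline of the construction. Section~\ref{prelim}
collects some simple facts, and Section~\ref{seclower} proves Theorems~\ref{lower}
and~\ref{shortpaths}. In Section~\ref{secorder} we turn systems of constraints on a
linear order into digraphs and describe the system that we need.
Theorem~\ref{upper} is proved in Section~\ref{secupper}, and Theorem~\ref{girth} in
Section~\ref{secgirth}.

\section{Proof Overview}\label{overview}

An {\em elimination forest} of a graph $G$ is a rooted forest with vertex-set $V(G)$
such that every edge of $G$ joins a vertex to one of its ancestors. The {\em depth} of
a vertex is the number of its proper ancestors, and the {\em height} of the forest is
the largest number of vertices on a path from a root to a leaf. The {\em treedepth}
$\td(G)$ is the least height of an elimination forest of $G$. For a digraph these
terms refer to the underlying graph.

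Alon, Krivelevich and Seymour~\cite{AKS} bound the levels of a depth-first search
tree of a critical graph by showing that two partial colorings which agree on a
separator could be pasted together; see~\cite[Lemma~2.1]{ST} for the form closest to
ours. Dicolorings cannot be pasted in this way, because a monochromatic cycle may
cross the separator. In~\cite{PR} this is handled by also recording which pairs of
vertices of the separator are joined by monochromatic directed paths. It is cheaper to
record a linear order, as in~\cite{HLM}.

\begin{definition}
An {\em arrangement} of a finite set into $q$ lists is a sequence of $q$ lists, possibly
empty, in which every element of the set occurs exactly once. A {\em $q$-layout} of a
digraph $D$ is an arrangement of $V(D)$ into $q$ lists such that every arc with both
ends in the same list goes from the earlier end to the later one. The {\em trace} of an
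arrangement on a subset $S$ is obtained by erasing the elements outside $S$.
\end{definition}

A digraph has a $q$-layout if and only if it has a $q$-dicoloring, since acyclic
digraphs are exactly those that can be sorted topologically. A set of size $j$ has
$q(q+1)\cdots(q+j-1)$ arrangements into $q$ lists, because once $i$ elements are in
place there are $q+i$ positions for the next.

\begin{lemma}\label{glue}
Let $D=D_1\cup D_2$ and $S=V(D_1)\cap V(D_2)$. If $D_1$ and $D_2$ have $q$-layouts with
the same trace on $S$, then $D$ has a $q$-layout.
\end{lemma}

\paragraph{Proof.}
For each $i\in[q]$ the $i$th lists of the two layouts contain the same vertices of $S$
in the same order, and share no other vertex. So they can be merged into one list that
has both as sublists. The merged lists form an arrangement of $V(D)$ whose traces on
$V(D_1)$ and $V(D_2)$ are the given layouts. It is a layout of $D$, because every arc of
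$D$ belongs to $D_1$ or to $D_2$.~\qed

\begin{lemma}\label{count}
Let $D$ be a $k$-dicritical digraph, let $q=k-1$, and let $F$ be an elimination forest of
$D$. For every $j\ge0$, at most $q(q+1)\cdots(q+j-1)$ vertices have depth $j$ in $F$.
\end{lemma}

\paragraph{Proof.}
For a vertex $v$ of depth $j$, let $v_1,\ldots,v_j,v_{j+1}=v$ be the path of $F$ from a
root to $v$. Choose a $q$-layout of $D-v$, take its trace on $\{v_1,\ldots,v_j\}$, and
replace each $v_i$ by $i$. This gives an arrangement $Q(v)$ of $[j]$ into $q$ lists. It
suffices to show that $Q$ is injective on the vertices of depth $j$.

Suppose that $Q(u)=Q(v)$, where $u\ne v$ both have depth $j$. Let $i$ be the least index
with $u_i\ne v_i$, let $S=\{v_1,\ldots,v_{i-1}\}$, and let $Z$ consist of $v_i$ and its
descendants. Then $v\in Z$ and $u\notin Z\cup S$. An arc with exactly one end in $Z$ has
its other end in $S$, and so $D$ is the union of $D_1:=D[Z\cup S]$ and $D_2:=D-Z$. The
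chosen layout of $D-u$ restricts to a layout of $D_1$, and that of $D-v$ restricts to a
layout of $D_2$. These have the same trace on $S=V(D_1)\cap V(D_2)$, since $Q(u)=Q(v)$.
By Lemma~\ref{glue} the digraph $D$ has a $q$-layout, a contradiction.~\qed
\bigskip

Lemma~\ref{count} shows that the treedepth is at least about $\log n/\log\log n$. To pass
to cycles we use the following theorem of Bria\'nski, Joret, Majewski, Micek, Seweryn and
Sharma~\cite{Bri}. Shan~\cite{Sh} has recently put it to a similar use for tough graphs.

\begin{theo}\label{tdcirc}
Every $2$-connected graph $G$ has a cycle of length at least $\td(G)$.
\end{theo}

For the construction we must show that the factorial in Lemma~\ref{count} is really
attained. We force about $t$ vertices into one color class, so that a layout puts them in
some order. We single out $t^{(1-o(1))t}$ patterns, one of which every order must follow,
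and for each pattern we attach a subdigraph that forbids it. All these subdigraphs will be
needed for criticality, and hence $t$ will be about $\log n/\log\log n$.

The difficulty is that an oriented cycle can use the $t$ special vertices to visit about
$t$ of the attached subdigraphs. Each of them has to express a disjunction of $t$
statements, of the form ``the $i$th vertex is not where the pattern puts it''. If we
computed this disjunction along a binary tree, each visit would contribute about $\log t$
edges, and the circumference would be of order $t\log t$, which is $\log n$ again. We avoid
this by using the linear order a second time. The positions of two extra vertices will name
the index $i$ for which the statement holds. Each attached subdigraph then falls into pieces
of bounded size when those two vertices are deleted.

\section{Some Preliminary Lemmas}\label{prelim}

The facts in this section are elementary and essentially known; we include the short proofs.

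\begin{lemma}\label{twocon}
Let $k\ge3$ and let $D$ be $k$-dicritical. Then $\td(D)\ge k$, and the underlying graph of
$D$ is $2$-connected.
\end{lemma}

\paragraph{Proof.}
Vertices of equal depth in an elimination forest are non-adjacent. Coloring by depth thus
gives a $\td(D)$-dicoloring, and so $\td(D)\ge k$. In particular $|V(D)|\ge3$. If the
underlying graph is not $2$-connected, then $D$ is the union of two proper subdigraphs with
at most one common vertex. Both have $(k-1)$-layouts, and after permuting the lists of one of
them we may apply Lemma~\ref{glue}, a contradiction.~\qed
\bigskip

Call a digraph $D$ {\em $k$-vertex-critical} if $D$ has no $(k-1)$-dicoloring but $D-v$ has
one for every vertex $v$. To {\em add a universal vertex} is to add a new vertex and join it
by a digon to every old vertex.

\begin{lemma}\label{vertexcrit}
Let $D$ be $k$-vertex-critical. Then
\begin{itemize}
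\item[\rm(i)] $D$ has a spanning $k$-dicritical subdigraph, and
\item[\rm(ii)] adding a universal vertex to $D$ gives a $(k+1)$-vertex-critical digraph.
\end{itemize}
\end{lemma}

\paragraph{Proof.}
A minimal subdigraph of $D$ without a $(k-1)$-dicoloring is $k$-dicritical and contains every
vertex. This proves (i). For (ii), note that a universal vertex shares its color with no other
vertex. Hence the new digraph has no $k$-dicoloring, and it has one after any old vertex is
deleted. Deleting the new vertex leaves $D$, which is $k$-dicolorable because $D-v$ is
$(k-1)$-dicolorable for any vertex $v$.~\qed

\begin{lemma}\label{hubs}
Let $G$ be a graph and let $X\subseteq V(G)$. Then $\td(G)\le|X|+\td(G-X)$. If $G-X$ has no
path on more than $r$ vertices, then $G$ has no path on more than $(r+1)|X|+r$ vertices.
\end{lemma}

\paragraph{Proof.}
For the first statement, place a path with vertex-set $X$ above the roots of an elimination
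forest of $G-X$. For the second, deleting $X$ cuts a path of $G$ into at most $|X|+1$ paths of
$G-X$.~\qed

\section{Proofs of Theorems~\ref{lower} and~\ref{shortpaths}}\label{seclower}

\paragraph{Proof of Theorem~\ref{lower}.}
Let $D$ be a $k$-dicritical digraph on $n$ vertices, and let $d=\td(D)$. By
Lemma~\ref{twocon} and Theorem~\ref{tdcirc} we have $d\ge k$, and the circumference of $D$ is
at least $d$. It remains to show that $d\ge\lambda(n)$. Apply Lemma~\ref{count} to an
elimination forest of height $d$. All depths $j$ are less than $d$, so every factor in that
lemma is less than $k+d\le2d$. Consequently
$$
n\le\sum_{j=0}^{d-1}(2d)^j\le(2d)^d.
$$
If $d<\lambda(n)$, then $d<\log n$, and we obtain
$\log n\le d\log(2d)<\lambda(n)\log(2\log n)=\log n$, which is absurd.~\qed

\paragraph{Proof of Theorem~\ref{shortpaths}.}
Let $q=k-1$. A {\em labeling} of a subdigraph of $D$ gives each vertex a color in $[q]$ and a
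level in $[p]$, so that the level increases along every arc whose ends have the same color.
The colors of a labeling form a $q$-dicoloring. Conversely, a $q$-dicoloring extends to a
labeling: let the level of $v$ be the number of vertices of a longest monochromatic directed
path ending at $v$. Labelings of two subdigraphs that agree on the common vertices combine to
a labeling of the union.

We may therefore repeat the proof of Lemma~\ref{count} with labelings in place of layouts,
letting $Q(v)$ be the sequence of labels of $v_1,\ldots,v_j$. It shows that at most $(qp)^j$
vertices have depth $j$. Hence $n\le(qp)^{\td(D)}$, and the result follows from
Lemma~\ref{twocon} and Theorem~\ref{tdcirc}.~\qed

\section{Encoding Constraints on a Linear Order}\label{secorder}

Let $U$ be a finite set, whose elements we call {\em variables}. A {\em literal} is an
expression $u\prec v$, where $u,v$ are distinct variables. A {\em clause} is a non-empty set of
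literals, and a {\em formula} is a family of clauses. A linear order $<$ on $U$ {\em satisfies}
the literal $u\prec v$ if $u<v$, and it satisfies a clause if it satisfies at least one of its
literals. A formula is {\em critical} if
\begin{itemize}
\item no linear order satisfies all of its clauses,
\item for each clause, some linear order satisfies all the other clauses, and
\item every variable occurs in some clause.
\end{itemize}
It is {\em bipartite} if $U$ has a partition $(U_1,U_2)$ such that every literal of every
clause has one variable in each part.

\begin{definition}
Let $\Phi$ be a formula, and for each clause $C$ let $\ell_C\ge\max\{2,|C|\}$ be an integer.
A {\em realization} of $\Phi$ with lengths $\ell_C$ is a digraph built as follows. Start with
the set $U$, one more vertex $w$, and for each clause $C$ a directed cycle $Z_C$ on $\ell_C$
new vertices. Join $w$ to every variable by a digon. Assign to each vertex of $Z_C$ a literal
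of $C$, using every literal at least once. Whenever a vertex $s$ is assigned the literal
$u\prec v$, add the arcs $us$ and $sv$.
\end{definition}

\begin{lemma}\label{realize}
Every realization $D$ of a critical bipartite formula is $3$-vertex-critical.
\end{lemma}

\paragraph{Proof.}
Suppose that $D$ has a $2$-layout, say with $w$ in the second list. Then all variables are in
the first list, which orders them. For each clause $C$ the cycle $Z_C$ is not contained in the
second list, so some vertex $s$ of $Z_C$ is in the first. If $s$ is assigned $u\prec v$, then
$u$ precedes $s$ and $s$ precedes $v$. Thus the order satisfies every clause, a contradiction.

Now let $b\in V(D)$. We must find a $2$-dicoloring of $D-b$. Assume first that $b\ne w$. If $b$
is a variable, let $C_0$ be a clause in which it occurs, and {\em mark} one vertex of $Z_{C_0}$
whose literal involves $b$. Otherwise let $C_0$ be the clause with $b\in V(Z_{C_0})$. Take an
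order $<$ satisfying all clauses other than $C_0$, and for each such clause $C$ mark one vertex
of $Z_C$ whose literal is satisfied. In $D-b$ give color $1$ to the variables and the marked
vertices, and color $2$ to the rest.

The vertex $w$ has no neighbor of color $2$, and every cycle $Z_C$ contains a marked vertex or
$b$. So there is no directed cycle of color $2$. A directed cycle of color $1$ would alternate
between variables and marked vertices. It could not use a marked vertex of $Z_{C_0}$, since that
vertex has only one incident arc within color $1$. Every other marked vertex leads from a
variable $u$ to a variable $v$ with $u<v$. The variables would thus increase all the way around
the cycle, which is impossible.

Assume next that $b=w$. For $i=1,2$ give color $i$ to the variables in $U_i$, and give each
vertex assigned a literal $u\prec v$ the color of $v$. At this point no variable has an
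out-neighbor of its own color in $D-w$. In each cycle $Z_C$ that is monochromatic, {\em switch}
the color of one vertex. Both out-neighbors of a switched vertex have its old color, so it lies
on no monochromatic directed cycle. If a variable now has an out-neighbor of its own color, then
that out-neighbor was switched, so no variable lies on such a cycle either. The only directed
cycles of $D-w$ that avoid the variables are the cycles $Z_C$, and none of them is
monochromatic.~\qed
\bigskip

We now define the formula. Let $M,t,a$ be integers with
\begin{equation}\label{params}
2\le a\le M\qquad\hbox{and}\qquad1\le t\le M^2.
\end{equation}
Put $a_i=M$ for $i<t$ and $a_t=a$. The set of {\em patterns} is
$\Gamma=[a_1]\times\cdots\times[a_t]$, so that $|\Gamma|=aM^{t-1}$. Fix a surjection
$\iota:[M]^2\to[t]$. The variables are
\begin{itemize}
\item $m_1,\ldots,m_{M-1}$, which we call {\em markers},
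\item $x_1,\ldots,x_t$, and
\item $y_\gamma$ and $z_\gamma$ for every $\gamma\in\Gamma$.
\end{itemize}
For a variable $v$ that is not a marker, and integers $2\le r\le M$ and $j\in[r]$, let
$N(v,j,r)$ be the clause containing the literal $v\prec m_{j-1}$ if $j>1$, the literal
$m_j\prec v$ if $j<r$, and nothing else. If $m_1<\cdots<m_{M-1}$, then the markers divide the
order into $M$ {\em gaps}, which we number $1,\ldots,M$ from left to right. One should read
$N(v,j,r)$ as ``$v$ is not in gap $j$''.

\begin{lemma}\label{gaps}
Let $v$ and $r$ be as above, and let $<$ be a linear order on the variables.
\begin{itemize}
\item[\rm(i)] There is $j\in[r]$ such that $N(v,j,r)$ is not satisfied.
\item[\rm(ii)] If $m_1<\cdots<m_{M-1}$ and $v$ lies in gap $j\in[r]$, then $N(v,j',r)$ is
satisfied for every $j'\in[r]\setminus\{j\}$.
\end{itemize}
\end{lemma}

\paragraph{Proof.}
For (i), let $j\in[r]$ be least such that $j=r$ or $v<m_j$. Then $m_{j-1}<v$ if $j>1$, and
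$v<m_j$ if $j<r$, as required. Note that the order of the markers plays no role here. For (ii),
if $j'>j$ then $v<m_j\le m_{j'-1}$, and if $j'<j$ then $j'<r$ and $m_{j'}\le m_{j-1}<v$.~\qed
\bigskip

The formula $\Phi(M,t,a)$ has one clause for each $\gamma\in\Gamma$ and $(\alpha,\beta)\in[M]^2$,
namely
\begin{equation}\label{clause}
C(\gamma,\alpha,\beta):=N(y_\gamma,\alpha,M)\cup N(z_\gamma,\beta,M)\cup N(x_i,\gamma_i,a_i),
\qquad\hbox{where } i=\iota(\alpha,\beta).
\end{equation}
In words, the gaps containing $y_\gamma$ and $z_\gamma$ name an index $i$, and $x_i$ must avoid
gap $\gamma_i$. There are $M^2|\Gamma|$ clauses, each with at most six literals.

\begin{lemma}\label{formula}
The formula $\Phi(M,t,a)$ is critical and bipartite.
\end{lemma}

\paragraph{Proof.}
Every literal involves exactly one marker, so the formula is bipartite. The marker $m_j$ occurs
in $N(y_\gamma,j,M)$, the clauses $N(v,j,r)$ are non-empty, and $\iota$ is surjective. Hence every
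variable occurs in some clause.

Consider any linear order. By Lemma~\ref{gaps}(i) there is a pattern $\gamma$ such that
$N(x_i,\gamma_i,a_i)$ fails for every $i\in[t]$. By the same lemma there are $\alpha,\beta\in[M]$
such that $N(y_\gamma,\alpha,M)$ and $N(z_\gamma,\beta,M)$ fail. Then $C(\gamma,\alpha,\beta)$ is
not satisfied.

Finally, fix a clause $C(\gamma,\alpha,\beta)$; we satisfy all the others. Put
$(\alpha_\gamma,\beta_\gamma):=(\alpha,\beta)$. For every pattern $\delta\ne\gamma$ choose
$(\alpha_\delta,\beta_\delta)\in[M]^2$ so that $\delta$ and $\gamma$ differ in coordinate
$\iota(\alpha_\delta,\beta_\delta)$. Take an order with $m_1<\cdots<m_{M-1}$ in which $x_i$ lies in
gap $\gamma_i$ for every $i$, and $y_\delta$ and $z_\delta$ lie in gaps $\alpha_\delta$ and
$\beta_\delta$, respectively, for every $\delta\in\Gamma$. By Lemma~\ref{gaps}(ii), a clause
$C(\delta,\alpha',\beta')$ with $(\alpha',\beta')\ne(\alpha_\delta,\beta_\delta)$ is satisfied
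through one of the first two sets in~(\ref{clause}). If $\delta\ne\gamma$, then
$C(\delta,\alpha_\delta,\beta_\delta)$ is satisfied through the third set, by the same lemma and the
choice of $(\alpha_\delta,\beta_\delta)$. This accounts for every clause except
$C(\gamma,\alpha,\beta)$.~\qed

\section{Proof of Theorem~\ref{upper}}\label{secupper}

The theorem will follow from the next lemma, which treats the case $k=3$.

\begin{lemma}\label{three}
For every $\varepsilon>0$ there is $n_0$ such that for every $n\ge n_0$ there are a
$3$-vertex-critical digraph $D$ on $n$ vertices and a set $X\subseteq V(D)$ with
$|X|\le(1+\varepsilon)\lambda(n)$ such that $D-X$ has treedepth at most $16$ and no oriented path
on more than $44$ vertices.
\end{lemma}

Let us first see why this is enough.

\paragraph{Proof of Theorem~\ref{upper}, assuming Lemma~\ref{three}.}
Let $n_0$ be as in the lemma and let $c=\max\{n_0,16\}$. Passing to a subdigraph increases neither
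treedepth nor the length of oriented paths. By Lemma~\ref{vertexcrit}(i) it therefore suffices to
find a $k$-vertex-critical digraph on $n$ vertices that obeys the two bounds.

If $n-k+3<n_0$, add $k-2$ universal vertices to a directed cycle of length $n-k+2$. The result is
$k$-vertex-critical by Lemma~\ref{vertexcrit}(ii), and the bounds hold because $n<h$.

Otherwise take $D$ and $X$ from Lemma~\ref{three}, with $n-k+3$ in place of $n$. Add $k-3$ universal
vertices to $D$, and let $X'$ consist of $X$ and these vertices. The new digraph has $n$ vertices
and is $k$-vertex-critical by Lemma~\ref{vertexcrit}(ii). As $\lambda$ is increasing,
$|X'|\le k+(1+\varepsilon)\lambda(n)\le h-16$. By Lemma~\ref{hubs} the treedepth is at most
$|X'|+16\le h$, and oriented paths have at most $45|X'|+44\le45h$ vertices.~\qed

\paragraph{Proof of Lemma~\ref{three}.}
Let $n$ be large and put
$$
M:=\left\lceil\frac{\log n}{(\log\log n)^2}\right\rceil.
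$$
List the numbers $aM^{t-1}$ with $t\ge1$ and $2\le a\le M$ in increasing order:
$$
2,\,3,\,\ldots,\,M,\,2M,\,3M,\,\ldots,\,M^2,\,2M^2,\,\ldots
$$
Each is at most twice its predecessor. Let $K=aM^{t-1}$ be the largest one with $7M^2K\le n$. Then
\begin{equation}\label{sandwich}
7M^2K\le n<14M^2K,
\end{equation}
and in particular $K\ge3$ for large $n$. Since $M^{t-1}\le n$ and $\log M=(1-o(1))\log\log n$, we have
$t\le(1+o(1))\lambda(n)$. Moreover $M=o(\lambda(n))$ and $\lambda(n)=o(M^2)$. So for large $n$ the
conditions (\ref{params}) hold, and
\begin{equation}\label{sizeX}
M+t\le(1+\varepsilon)\lambda(n).
\end{equation}

The formula $\Phi(M,t,a)$ has $K$ patterns and $M^2K$ clauses. In a realization, the number of
vertices outside the cycles $Z_C$ is
$$
n_1:=1+(M-1)+t+2K\le\tfrac32M^2+2K\le M^2K,
$$
where we used $t\le M^2$, $M\ge2$ and $K\ge3$. By (\ref{sandwich}),
$$
6M^2K\le n-n_1\le14M^2K.
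$$
Hence we can choose integers $\ell_C\in\{6,7,\ldots,14\}$, one for each clause, whose sum is $n-n_1$.
Let $D$ be a realization of $\Phi(M,t,a)$ with these lengths. It has exactly $n$ vertices, and it is
$3$-vertex-critical by Lemmas~\ref{realize} and~\ref{formula}.

Let $X$ consist of $w$, the markers, and $x_1,\ldots,x_t$. Then $|X|=M+t$, which is small enough by
(\ref{sizeX}). By (\ref{clause}), each component of $D-X$ consists, for a single pattern $\gamma$, of
the vertices $y_\gamma,z_\gamma$ and the cycles $Z_{C(\gamma,\alpha,\beta)}$. Deleting $y_\gamma$ and
$z_\gamma$ from it leaves disjoint cycles with at most $14$ vertices each. By Lemma~\ref{hubs} the
component has treedepth at most $2+14=16$ and no oriented path on more than $15\cdot2+14=44$
vertices.~\qed

\section{Examples of Large Girth}\label{secgirth}

We use the directed version of the Haj\'os construction; see~\cite{HK,BBSS}. Let $D$ and $R$ be
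disjoint digraphs, with arcs $uv$ and $ab$, respectively. Their {\em Haj\'os join} at these arcs is
obtained by deleting $uv$ and $ab$, identifying $u$ with $b$, and adding the arc $av$. The following
lemma is known~\cite{BBSS}, and we prove it for the reader's convenience.

\begin{lemma}\label{hajos}
If $k\ge3$ and $D,R$ are $k$-dicritical, then so is their Haj\'os join $H$.
\end{lemma}

\paragraph{Proof.}
Let $D'=D\setminus uv$ and $R'=R\setminus ab$. A directed cycle of $H$ either lies in $D'$ or in $R'$,
or consists of the arc $av$, a directed path from $v$ to $u$ in $D'$, and a directed path from $b$ to
$a$ in $R'$. Every $(k-1)$-dicoloring of $D'$ has a monochromatic directed path from $v$ to $u$, as
otherwise it would be a dicoloring of $D$. Likewise every $(k-1)$-dicoloring of $R'$ has one from $b$
to $a$. Since $u=b$ in $H$, it follows that $H$ has no $(k-1)$-dicoloring.

By Lemma~\ref{twocon} the digraph $H$ has no isolated vertex, so it remains to dicolor $H\setminus e$
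for each arc $e$. In each case we combine two $(k-1)$-dicolorings, with the colors permuted so that $u$
and $b$ agree. If $e=av$, we use dicolorings of $D'$ and $R'$. If $e$ is in $D'$, we use dicolorings of
$D\setminus e$ and $R'$. The former has no monochromatic directed path from $v$ to $u$, because $uv$ is
an arc of $D\setminus e$, and so no cycle through $av$ is monochromatic. If $e$ is in $R'$, we use
dicolorings of $D'$ and $R\setminus e$ in the same way.~\qed

\paragraph{Proof of Theorem~\ref{girth}.}
Harutyunyan and Mohar~\cite{HM} proved that for all $k$ and $g$ there is a digraph with no digon, no
oriented cycle shorter than $g$, and no $(k-1)$-dicoloring. Let $R$ be a $k$-dicritical subdigraph of
such a digraph, let $r=|V(R)|$, and fix an arc $ab$ of $R$.

Let $D$ be a digraph on $n$ vertices given by Theorem~\ref{upper} with $\varepsilon=1$. At each arc of
$D$ in turn, take a Haj\'os join with a new copy of $R$ at $ab$. The resulting digraph $D^*$ is
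$k$-dicritical by Lemma~\ref{hajos}, has at least $n$ vertices, and has no digon.

Each arc $uv$ of $D$ has been replaced by a {\em link}, consisting of a copy of $R\setminus ab$ with
$b=u$ together with the arc $av$. The link meets the rest of $D^*$ only in $u$ and $v$. Every oriented
cycle in a link, and every oriented path from $u$ to $v$ in it, has length at least $g$ and at most $r$.
An oriented cycle of $D^*$ that does not lie in one link is a union of such paths, and the corresponding
arcs form a digon or an oriented cycle of $D$. Thus every oriented cycle of $D^*$ has length at least $g$
and at most $45rh$, where $h$ is as in Theorem~\ref{upper}. For fixed $k$ and $g$ the latter quantity is
$O(\lambda(n))$, and $\lambda(n)\le\lambda(|V(D^*)|)$. Letting $n$ grow gives infinitely many
examples.~\qed

\end{document}
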